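\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem*{notat}{Notation}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\widetilde}

\title[Serre's Uniformity Question]{Serre's Uniformity Question for Abelian Varieties, up to Boundedly Many Exceptions}
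\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a principally polarised abelian variety of dimension $g$ over a number field of degree at most $d$, and suppose that its mod $\ell$ Galois image contains $\Sp_{2g}(\F_\ell)$ for all large $\ell$. We prove that this is so for every prime $\ell>C(g,d)$, with at most $N(g)$ exceptions. The proof assumes Vojta's conjecture for points of bounded degree and a zero-free half-plane for Dedekind zeta functions. Proofs of both have recently been announced.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a principally polarised abelian variety of dimension $g$ over a number field $K$. We call a prime $\ell$ \emph{exceptional} for $A$ if the image of $\bar\rho_{A,\ell}:G_K\rightarrow\GSp_{2g}(\F_\ell)$ does not contain $\Sp_{2g}(\F_\ell)$. Serre \cite{ser1} showed that an elliptic curve without complex multiplication has finitely many exceptional primes, and he later obtained the same conclusion when $\End_{\bar K}(A)=\Z$ and $g$ is odd, $2$ or $6$ \cite{ser3}. The question that he asked for elliptic curves makes sense in every dimension:

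\medskip
\noindent\emph{If $A$ has finitely many exceptional primes, are they bounded in terms of $g$ and $K$ alone, or even in terms of $g$ and $[K:\Q]$?}
\medskip

For elliptic curves over $\Q$, the work of Mazur \cite{maz}, Serre \cite{ser2} and Bilu, Parent and Rebolledo \cite{bpr} left only the normalisers of non-split Cartan subgroups, and Lemos \cite{lem} obtained the expected bound $37$ for curves with a rational cyclic isogeny. Very recently, Turcas \cite{tur} deduced a positive answer for $g=1$, in every degree $d$, from the Bombieri--Lang conjecture, and Alp\"oge announced a bound of the form $Cd^4$ (see \cite[\S1.4]{tur}).

Less is known in higher dimension. The bounds of Zywina \cite{zyw} depend on the height of $A$. The theorems of Cadoret and Tamagawa \cite{ct} and of Ellenberg, Hall and Kowalski \cite{ehk} concern one prime at a time in a one-parameter family. The method of Turcas, like that of Masser and W\"ustholz \cite{mw}, turns an exceptional prime into isogenies defined over an extension of bounded degree. For $g\geq3$ this is not always possible. For instance, the subgroup $\SL_2(\F_\ell)\otimes\mathrm{SO}_g(\F_\ell)$ of $\Sp_{2g}(\F_\ell)$ is absolutely irreducible, as are its subgroups of bounded index, so it gives rise to no new isogeny.

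We give an argument that applies to all proper subgroups at once. It relies on the following two statements.

\begin{enumerate}
\item[(V)] (Vojta \cite{voj}) Let $W$ be a smooth projective variety over a number field, $h$ an ample height on $W$, $e\geq 1$ and $\eta>0$. Outside a proper closed subset of $W$, the points $P$ of degree at most $e$ satisfy
\begin{equation*}
h_{K_W}(P)\leq \frac{\log|\disc\Q(P)|}{[\Q(P):\Q]}+\eta\, h(P)+O(1).
\end{equation*}
\item[(Z)] There is an absolute constant $\theta<1$ such that no Dedekind zeta function vanishes in the half-plane $\operatorname{Re}s>\theta$.
\end{enumerate}

Proofs of Vojta's conjecture have been announced by Alp\"oge and a collaborator (see \cite[\S1.4]{tur}) and by OpenAI (see \cite{eff}). A proof of (Z) is given in a preprint of Liu \cite{liu}, which builds on \cite{oai}. We have not verified these works, and so we keep (V) and (Z) as hypotheses.

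\begin{thm}\label{main}
Assume \textup{(V)} and \textup{(Z)}. There are numbers $N(g)$ and $C(g,d)$ with the following property. Let $A$ be a principally polarised abelian variety of dimension $g$ over a number field of degree at most $d$. If $A$ has finitely many exceptional primes, then at most $N(g)$ of them are larger than $C(g,d)$.

Moreover, for fixed $g$ and $d$, the $A$ with Mumford--Tate group $\GSp_{2g}$ and infinitely many exceptional primes fall into finitely many $\bar\Q$-isomorphism classes.
\end{thm}

Note that the number of exceptions does not depend on the field, or even on its degree. Together with Serre's theorem, this gives:

\begin{cor}
Assume \textup{(V)} and \textup{(Z)}, and let $g$ be odd, $2$ or $6$. If $A/K$ is as above and $\End_{\bar K}(A)=\Z$, then $\bar\rho_{A,\ell}$ is surjective for all but at most $N(g)$ of the primes $\ell>C(g,d)$ that are unramified in $K$.
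\end{cor}

By Cadoret and Moonen \cite{cm}, the corollary also holds in the dimensions covered by Pink \cite{pink}. These results fall short of a full answer to Serre's question, which would be the statement that $N(g)=0$. We do not know how to exclude a single exceptional prime whose size is a power of the height of $A$. Also, our proof does not give a value for $C(g,d)$.

The proof plays two estimates against each other. The first says that the product of the exceptional primes is at most a power of the height. This follows the ideas of Masser and W\"ustholz \cite{mw}, Larson and Vaintrob \cite{lv} and Zywina \cite{zyw}, and we extend it from points of the moduli space to subvarieties.

The second goes in the opposite direction. By (V), the moduli point of $A$ meets a certain boundary divisor modulo many primes. This use of (V) is in the spirit of Elkies \cite{elk} and of Abramovich and V\'arilly-Alvarado \cite{av}. If $\ell$ is exceptional, then, on the cover of level $\ell$, these intersections are confined to a very small part of the boundary. An auxiliary function vanishing to high order on that part forces the point into a proper subvariety whose degree and height are polynomial in $\ell$. By the first estimate, this subvariety shares only a few exceptional primes with $A$, so we may repeat the argument with another one. Each step lowers the dimension, as in the inductive argument of Faltings \cite{fal}. The number of primes used does not depend on $d$, because the descent takes place in the moduli space of pairs, each pair consisting of two conjugates of $A$.

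Section \ref{msec} deduces Theorem \ref{main} from the two estimates, which are proved in Sections \ref{auxsec} and \ref{prodsec}.

\begin{notat}
We write $G=\PGSp_{2g}$ and $T_\ell=\PSp_{2g}(\F_\ell)$. For $\ell\geq5$, the group $T_\ell$ is simple, its automorphism group is $G(\F_\ell)$, and its proper subgroups have index at least $\ell$. A subgroup of $\GSp_{2g}(\F_\ell)$ contains $\Sp_{2g}(\F_\ell)$ if and only if its image in $G(\F_\ell)$ contains $T_\ell$.

Varieties, and their irreducible components, are taken over $\Q$ unless stated otherwise, and $h$ is the absolute logarithmic Weil height. The \emph{size} of a non-zero integer polynomial is $2$ plus its degree plus the logarithm of its largest coefficient in absolute value. The size of an irreducible subvariety $Y\subseteq\proj^n$ is that of its primitive Chow form. We use the following standard consequences of elimination theory and of the arithmetic B\'ezout theorem (see \cite{bgs,dks}).
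\begin{itemize}
\item There are finitely many $Y$ of bounded size.
\item Taking the image of $Y$ under a fixed morphism, defined at its generic point, multiplies the size by at most a constant.
\item The components of $Y\cap\{F=0\}$ have size at most $(C\size(Y)\size(F))^{\kappa}$.
\item Every singular point of $Y$ lies on a proper subvariety of size at most $(C\size(Y))^\kappa$.
\end{itemize}
Here $C$ depends on $n$, while $\kappa$ depends only on $\dim Y$. The values of $C$ and $\kappa$ may change from line to line.
\end{notat}

\section{Proof of Theorem \ref{main}}\label{msec}

We begin by stating the two estimates. By a \emph{compactification} of a smooth irreducible variety $U$ we mean a smooth projective $X\subseteq\proj^n$ containing $U$ as the complement of a simple normal crossings divisor $D$. We fix $N_0$ such that the closures $\mathcal X$ and $\mathcal D$ over $\Z[1/N_0]$ have the same properties, and we enlarge $N_0$ when needed.

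Let $\pi:\wt X\rightarrow X$ be the normalisation of $X$ in a connected Galois cover of $U$ that is \'etale over $(\mathcal X\setminus\mathcal D)[1/\ell]$, and let $D_1$ be a component of $D$. Reductions of points of $\wt X$ are taken in the normalisation of $\mathcal X$. Abhyankar's lemma \cite[XIII, \S5]{sga} gives the following facts.
\begin{enumerate}
\item[(A1)] The components of $\pi^{-1}(D_1)$ are disjoint, and their inertia groups are cyclic.
\item[(A2)] Let $\wt x$ lie above $x\in U(\bar\Q)$. At a place prime to $N_0\ell$ where $x$ meets $\mathcal D_1$ and no other component of $\mathcal D$, the point $\wt x$ meets exactly one component of $\pi^{-1}(\mathcal D_1)$. Let $I$ be the inertia group of this component. If $x$ is rational and meets $\mathcal D_1$ with multiplicity $a$, then the inertia group of the place in $\Q(\wt x)/\Q$ is $I^a$.
\end{enumerate}

Let $E$ be a sum of connected components of the divisor $\pi^*D_1$, taken with their multiplicities. We define
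\begin{equation*}
N_E(\wt x)=\sum_{q\nmid N_0\ell}n_q\log q,
\end{equation*}
where $n_q\in[0,1]$ is the average of the following number over the embeddings $\Q(\wt x)\rightarrow\bar\Q_q$. If $\wt x$ meets the closure of $E$ and $x$ meets no component of $\mathcal D$ other than $\mathcal D_1$, the number is $\min\{1,\ord_q s(x)\}$, where $s$ is a local equation for $\mathcal D_1$. Otherwise it is $0$.

Let $Y\subseteq X$ be irreducible of dimension $r\geq1$, and let $\wt Y\rightarrow Y$ be a finite cover, with $\wt Y$ normal and irreducible. A \emph{presentation} of $\wt Y$ consists of integer linear forms $t_0,\dots,t_r$ with no common zero on $Y$ and of a section $z$ of $\mathcal O_{\wt Y}(w)$, $w\geq1$. We require that $z/t_0^w$ generate $\Q(\wt Y)$ over $\Q(t_1/t_0,\dots,t_r/t_0)$, and that the monic minimal polynomial $\Phi$ of $z$ lie in $\Z[t_0,\dots,t_r][z]$. We say that $\wt Y$ has \emph{complexity at most $T$} if it has a presentation in which $w$ and the sizes of $Y$, of the $t_i$ and of $\Phi$ are at most $T$. Degrees on $\wt Y$ are taken with respect to $\mathcal O(1)$.

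\begin{prop}\label{aux}
Fix $X$, $D_1$, $\epsilon>0$ and $e\geq1$. There are constants $\delta>0$ and $C$, and an exponent $\kappa$ depending only on $\dim X$, with the following property. Let $\ell$, $\pi$ and $E$ be as above, let $Y\subseteq X$ be an irreducible subvariety of positive dimension meeting $U$, and let $\wt Y$ be the normalisation of a component of $\pi^{-1}(Y)$. Suppose that $\wt Y$ has complexity at most $T$ and that
\begin{equation*}
\deg (E|_{\wt Y})\leq\delta\deg\wt Y.
\end{equation*}
Let $\wt x\in\wt Y(\bar\Q)$ lie above a point $x\in U$ of degree at most $e$. If $N_E(\wt x)\geq\epsilon h(x)-T$, then $x$ lies on a proper irreducible subvariety of $Y$ of size at most $(CT)^\kappa$.
\end{prop}

The covers to which we apply this come from level structures. Let $M$ be the open subset of the coarse moduli space of principally polarised abelian varieties of dimension $g$ on which the automorphism group is $\{\pm1\}$. The bases of $A[\ell]$ that are symplectic up to a multiplier, taken modulo scalars, form a $G(\F_\ell)$-torsor $M_\ell\rightarrow M$. Let $M^{[d]}$ be the variety of unordered $d$-tuples of distinct points of $M$. We obtain a $G(\F_\ell)^2$-torsor on $M^2$ and a $G(\F_\ell)\wr S_d$-torsor on $M^{[d]}$.

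Let $U$ be a smooth irreducible locally closed subvariety of $M^2$ or of $M^{[d]}$. Choose a complex base point, an ordering of the corresponding abelian varieties, and symplectic bases of their homology. This gives a monodromy group $\Gamma$, contained in $\PSp_{2g}(\Z)^2$ or in $\PSp_{2g}(\Z)\wr S_d$. It also singles out a connected component $U_\ell$ of the torsor over $U$, whose Galois group we denote by $\Gamma_\ell$. The abelian varieties form abelian schemes over a fixed finite \'etale cover of $U$. Hence, for any compactification, we may choose $N_0$ so that every $U_\ell$ is \'etale over $(\mathcal X\setminus\mathcal D)[1/\ell]$.

We call $U$ \emph{full} if the identity component $\mathbf P$ of the Zariski closure of $\Gamma$ surjects onto each factor $G$. By Goursat's lemma, $\mathbf P\cong G^b$ is then a product of diagonally embedded copies of $G$. By strong approximation \cite{mvw}, for large $\ell$ the reduction of $\Gamma$ contains, with bounded index, the derived group $P_\ell\cong T_\ell^b$ of $\mathbf P(\F_\ell)$. This subgroup is generated by the elements of order $\ell$ of the geometric monodromy group, so it is normal in $\Gamma_\ell$. We only consider such $\ell$.

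We say that $\ell$ is \emph{deficient} for an irreducible subvariety $Y$, possibly a closed point, if the decomposition group in $\Gamma_\ell$ of the generic point of $Y$ does not contain $P_\ell$. If $\ell$ is deficient for $Y$, it is deficient for every smooth closed point of $Y\cap U$.

\begin{prop}\label{prod}
Let $U\subseteq M^2$ be full, and let $X$ be a compactification of $U$. For every sufficiently large prime $\ell_0$ there is a constant $C$ such that the following hold, with $\kappa$ depending only on $g$, for every irreducible $Y\subseteq X$ meeting $U$.
\begin{enumerate}
\item[(a)] If $\dim Y>0$, the normalisation of $Y$ in a component of its inverse image in $U_\ell$ has complexity at most $(C\ell\size(Y))^\kappa$.
\item[(b)] Assume \textup{(Z)}. If $\ell_0$ is not deficient for $Y$, then the product of the primes that are deficient for $Y$ is at most $(C\size(Y))^\kappa$.
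\end{enumerate}
\end{prop}

To verify the degree condition of Proposition \ref{aux}, we use the following notion. We say that $E$ is \emph{$\eta$-sparse} if each component of $\pi^*D_1$ is moved into $E$ by at most $\eta|P_\ell|$ elements of $P_\ell$. In this case $\sum_{p\in P_\ell}p^*E\leq\eta|P_\ell|\,\pi^*D_1$. If $\ell$ is not deficient for $Y$, then $P_\ell$ acts on $\wt Y$, and taking degrees gives
\begin{equation}\label{sparse}
\deg(E|_{\wt Y})\leq\eta\deg(\pi^*D_1|_{\wt Y})\leq c\,\eta\deg\wt Y,
\end{equation}
where $c$ is an integer such that $\mathcal O_X(c)(\pm D_1)$ are both nef. Sparseness will come from the next lemma.

\begin{lem}\label{lp}
Let $\ell$ be large.
\begin{enumerate}
\item[(a)] A subgroup of $G(\F_\ell)$ not containing $T_\ell$ lies in a proper closed subgroup of $G_{\bar\F_\ell}$ defined by equations whose degree is bounded in terms of $g$.
\item[(b)] Let $\mathbf K\subseteq G_{\bar\F_\ell}^b$ be a closed subgroup, defined by equations of bounded degree, that contains none of the $b$ factors. If $\alpha$ is a non-trivial automorphism of $T_\ell^b$, then the proportion of $p\in T_\ell^b$ with $p\,\alpha(p)^{-1}\in\mathbf K$ is $O(1/\ell)$.
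\end{enumerate}
\end{lem}

\begin{proof}
By Larsen and Pink \cite[Theorem 0.5]{lp}, there is a representation of $G$ over $\Z$ with the following property. A finite subgroup of $G(\bar\F_\ell)$ either stabilises a subspace that is not $G$-stable, or contains the derived group of $G^F$ for some Frobenius map $F$. In the second case its order is at least $|T_\ell|$, so, if it lies in $G(\F_\ell)$, it contains $T_\ell$. This proves (a).

In (b), $\alpha$ extends to $G^b$ as a permutation of the factors followed by conjugations. The elements $p\,\alpha(p)^{-1}$, for $p\in G^b(\bar\F_\ell)$, generate a non-trivial normal subgroup, which contains a factor. The condition therefore defines a proper closed subset of bounded degree, and such a set has $O(\ell^{b\dim G-1})$ rational points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $A$ has finitely many exceptional primes, then some $\ell$-adic image contains $\Sp_{2g}(\Z_\ell)$. By Deligne \cite{del}, $A$ and all its conjugates then have Mumford--Tate group $\GSp_{2g}$. Call a closed point of $M$ \emph{generic} if this is its Mumford--Tate group, and call $\ell$ exceptional for it if its decomposition group in $G(\F_\ell)$ does not contain $T_\ell$. For $\ell>\max\{d,3\}$, the variety $A$ and its moduli point have the same exceptional primes.

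We will define a number $N=N(g)$ in Step 4. It suffices to show that, for each $d$, there is a $C$ such that all but finitely many generic points of degree $d$ have fewer than $N$ exceptional primes larger than $C$. Indeed, those of the remaining points that have finitely many exceptional primes are dealt with by enlarging $C$.

Suppose that this fails. Then there are distinct generic points $x_1,x_2,\dots$ of degree $d$ such that $x_n$ has $N$ exceptional primes larger than $n$. We regard them as rational points of $M^{[d]}$. After passing to a subsequence, they lie on a smooth geometrically irreducible $U\subseteq M^{[d]}$ of positive dimension, and every proper closed subset of $U$ contains finitely many of them.

The cover of $U$ obtained by marking one of the $d$ points is connected, because its fibre over $x_n$ is. So none of the $d$ families of abelian varieties is isotrivial, since otherwise all would be and $U$ would be finite. Each family has a fibre with Mumford--Tate group $\GSp_{2g}$. The connected monodromy group is normal in the generic Mumford--Tate group \cite{and}, and we conclude that $U$ is full.

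\medskip
\noindent\emph{Step 1. A boundary divisor that is met often.}
Fix a prime $\ell_*>12gd$. Let $S\rightarrow U$ be the finite \'etale cover that orders the $d$ abelian varieties and gives each a full level $\ell_*$ structure. Its geometric components map with finite fibres to the Siegel variety of dimension parameter $gd$ and level $\ell_*$. All positive-dimensional subvarieties of the latter are of general type, by Brunebarbe \cite[Theorem 1.4]{bru}. Hence so are the components of $S$.

Let $R_n$ be the set of primes ramified in the fibre of $S$ over $x_n$, and fix a compactification $X_0$ of $U$. We define the \emph{mass} of a sequence of subsets $\Sigma_n\subseteq R_n$ to be
\begin{equation*}
\lim_{n\rightarrow\infty}\frac{1}{h(x_n)}\sum_{q\in\Sigma_n}\log q.
\end{equation*}
Only countably many sequences will occur, so we may assume that their limits exist. The logarithm of the discriminant of a field of bounded degree is at most a constant times the sum of the logarithms of the ramified primes. Thus (V), applied to the components of $S$, shows that $(R_n)$ has mass $\mu>0$. Since $x_n$ meets the boundary at each $q\in R_n$ prime to $N_0$, this mass is finite.

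We claim that there are a compactification $X$, a boundary component $D_1$ and an $\epsilon>0$ such that, for every dense open $D^\circ\subseteq D_1$, the primes of $R_n$ at which $x_n$ reduces into $D^\circ$ have mass at least $\epsilon$. Suppose not, and let $\nu\geq1$. On any compactification $X_j$ there is then a closed subset $W_j$ of the boundary, of codimension at least $2$ in $X_j$, that receives all the mass except at most $\mu/2\nu$. Starting from $X_0$, choose compactifications $X_{j+1}\rightarrow X_j$ on which the inverse image of $W_j$ is a divisor. The relative canonical divisor of $X_{j+1}\rightarrow X_j$ is effective and contains this inverse image. Therefore
\begin{equation*}
h_{K_{X_\nu}}(x_n)-h_{K_{X_0}}(x_n)\geq(\nu\mu/2+o(1))\,h(x_n).
\end{equation*}
By (V) for $X_\nu$, the left side is at most $(C+o(1))h(x_n)$, with $C$ independent of $\nu$. This is impossible for large $\nu$, and the claim follows.

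Heights on $U$ coming from different compactifications are comparable, and from now on we use the one from $X$. The primes at which $x_n$ meets $\mathcal D_1$ with multiplicity greater than $a$ have mass $O(1/a)$. So, after decreasing $\epsilon$, there is a fixed $a\geq1$ such that, for each $D^\circ$ and all large $n$,
\begin{equation}\label{mass}
\sum_{q\in\Sigma_n(D^\circ)}\log q\geq\epsilon h(x_n).
\end{equation}
Here $\Sigma_n(D^\circ)$ is the set of $q\in R_n$, prime to $N_0$, at which $x_n$ reduces into $D^\circ$ with multiplicity $a$. We always take $D^\circ$ disjoint from the other boundary components.

Let $\tau\in\Gamma$ be the $a$-th power of the monodromy around $D_1$. The primes in (\ref{mass}) ramify in the fibre of $S$, so $\tau\neq1$ by (A2). We claim that $\tau$ does not centralise $\mathbf P$. This is clear if $\tau$ induces the trivial permutation, as $U$ is full. Suppose that $\tau$ centralises $\mathbf P$ and takes $i$ to $i'\neq i$. It then gives a symplectic isomorphism between the integral homology of the $i$-th and $i'$-th families, which commutes with the monodromy of a finite cover of $U$. The space of such maps has dimension one, so it is of Hodge type $(0,0)$ by the theorem of the fixed part. The two families are then isomorphic, contrary to the definition of $M^{[d]}$. Consequently, there is an index $i$ such that, for all large $\ell$, the reduction of $\tau$ does not centralise the simple factor of $P_\ell$ that projects non-trivially to the $i$-th coordinate.

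\medskip
\noindent\emph{Step 2. Each large prime $\ell_0$ is deficient for only finitely many $x_n$.}
Suppose that $\ell_0$ is deficient for $x_n$. Let $\wt x\in U_{\ell_0}$ lie above $x_n$, with decomposition group $H$. Let $E$ consist of the components of $\pi^*D_1$ whose inertia group $I$ satisfies $I^a\subseteq H$. By (A2) and (\ref{mass}), we have $N_E(\wt x)\geq\epsilon h(x_n)-\log\ell_0$.

Since $x_n$ comes from a single closed point of $M$, the group $H$ permutes the factors of $P_{\ell_0}$ transitively. So there are two possibilities for $H\cap P_{\ell_0}$. Either all its projections to the factors are proper, or it is a product of diagonals, each involving at least two factors. In both cases it lies in a group $\mathbf K$ as in Lemma \ref{lp}(b); in the first case we use Lemma \ref{lp}(a).

If $\tau_0\in H$ is conjugate to $\tau$, and $p\in P_{\ell_0}$ satisfies $p\tau_0p^{-1}\in H$, then $p\tau_0p^{-1}\tau_0^{-1}\in\mathbf K$. Hence $E$ is $O(1/\ell_0)$-sparse. For large $\ell_0$, (\ref{sparse}) allows us to apply Proposition \ref{aux} with $Y=X$. It places $x_n$ on one of finitely many proper subvarieties, which is only possible for finitely many $n$.

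\medskip
\noindent\emph{Step 3. Passing to a pair of conjugates.}
Let $i$ be as in Step 1, and put $i'=\tau(i)$, which may equal $i$. Let $U^o\rightarrow U$ be the connected cover that orders the $d$ points. It is the quotient of $U_\ell$ by $\Gamma_\ell^o=\Gamma_\ell\cap G(\F_\ell)^d$. The loop defining $\tau$ singles out a divisor $D^o$ above $D_1$ on the normalisation of $X$ in $U^o$. It also singles out a divisor $\wt D$ above $D^o$ at level $\ell$, whose inertia group $I$ satisfies $I^a=\langle\tau\rangle$.

Let $\varphi:U^o\rightarrow M^2$ be the projection to the coordinates $i$ and $i'$, and let $U'$ be a smooth dense open subset of the closure of its image. Then $U'$ is full. We mark the objects attached to $U'$ with a prime, and choose them compatibly with those of $U$. Thus $P'_\ell$ is the image of $P_\ell$, and it is either $T_\ell^2$ or a diagonal.

The valuation of $D^o$ is non-trivial on $\Q(U')$. Indeed, suppose that the generic point of $D^o$ mapped to that of $U'$. If $i\neq i'$, the two coordinates would agree on $U'$, because $\tau$ fixes $D^o$ pointwise. If $i=i'$, the $i$-th family would have no local monodromy, so $\tau$ would act trivially on the $i$-th coordinate. Both are impossible.

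A non-trivial restriction of a divisorial valuation is divisorial. After shrinking $U'$, we may therefore choose a compactification $X'$ with a boundary component $D'_1$ dominated by $D^o$. Choose $D^\circ$ and $N_0$ so that $\varphi$ is a morphism of integral models at the points of the closure of $D^o$ lying above $D^\circ$, and so that it takes them to points of $\mathcal D'_1$ lying on no other boundary component. This morphism lifts to the normalisations at level $\ell$.

Let $\wt D'$ be the image of $\wt D$, and let $\Delta\subseteq\Gamma^o_\ell$ and $\Delta'\subseteq\Gamma'_\ell$ be the stabilisers of $\wt D$ and $\wt D'$. The image of $\Delta$ has index in $\Delta'$ bounded independently of $\ell$. This is because the completion of $\Q(U')$ at $D'_1$ has finite algebraic closure in the completion of $\Q(U^o)$ at $D^o$.

Now fix a large $n$. Among the at most $d!$ points of $U^o(\bar\Q)$ above $x_n$, choose one, $x^o$, that meets the closure of $D^o$ at places carrying a proportion at least $1/d!$ of the sum (\ref{mass}). Put $x'=\varphi(x^o)$. This is a point of $U'$ of degree at most $d^2$, and $h(x')\leq Ch(x_n)$.

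Let $\ell>n$ be exceptional for $x_n$. Choose $\wt x\in U_\ell$ above $x^o$, with decomposition group $H\subseteq\Gamma_\ell$ and image $\wt x'\in U'_\ell$. Put
\begin{equation*}
\Omega=\{\gamma\in\Gamma^o_\ell:\gamma I^a\gamma^{-1}\subseteq H\},
\end{equation*}
and let $\Omega'$ be its image in $\Gamma'_\ell$. Let $E'$ consist of the components $\gamma'\wt D'$ with $\gamma'\in\Omega'$. By (A2), the point $\wt x'$ meets $E'$ at all the places just selected, except possibly those above $\ell$. Hence
\begin{equation}\label{pairmass}
N_{E'}(\wt x')\geq\epsilon'h(x')-\log\ell,
\end{equation}
with $\epsilon'>0$ independent of $n$ and $\ell$.

We claim that $E'$ is $O(1/\ell)$-sparse. Since $\Omega\Delta=\Omega$, the set $\Omega'\Delta'$ is a union of boundedly many right translates of $\Omega'$. As $P'_\ell$ is normal, it suffices to show that $\Omega'$ has density $O(1/\ell)$ in each coset of $P'_\ell$.

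Take $\gamma\in\Omega$, with image $\gamma'$, and let $\beta\in G(\F_\ell)$ be the entry of $\gamma\tau\gamma^{-1}$ leading from coordinate $i$ to coordinate $i'$. Let $H_i$ be the group of $i$-th entries of the elements of $H$ that fix $i$. It does not contain $T_\ell$, because $\ell$ is exceptional. If $(p,p')\in P'_\ell$ and $(p,p')\gamma'\in\Omega'$, then
\begin{equation*}
\beta^{-1}p'\beta\,p^{-1}\in H_i.
\end{equation*}
If $P'_\ell=T_\ell^2$, this holds for a proportion at most $1/\ell$ of the pairs. If $P'_\ell$ is a diagonal, then $p\mapsto\beta^{-1}p'\beta$ is an automorphism of $T_\ell$. It is non-trivial by the choice of $i$, and Lemma \ref{lp} applies. This proves the claim.

\medskip
\noindent\emph{Step 4. The descent.}
Fix a prime $\ell_0$ that is large enough for Step 2 and for Proposition \ref{prod} applied to $X'$. For large $n$, it is not deficient for $x_n$, and hence not for $x'$. Let $n<\ell_1<\dots<\ell_N$ be exceptional primes of $x_n$. They are all deficient for $x'$.

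For large $n$, the prime $\ell_1$ exceeds $\size(X')$ and all the constants $C$ above. So there is an integer $\kappa$, depending only on $g$, such that the following hold for every irreducible $Y\subseteq X'$ containing $x'$.
\begin{enumerate}
\item[(i)] If $x'$ is a singular point of $Y$, then it lies on a proper subvariety of size at most $(\ell_1\size(Y))^\kappa$.
\item[(ii)] If $x'$ is a smooth point of $Y$, then the product of the primes deficient for $Y$ is at most $(\ell_1\size(Y))^\kappa$.
\item[(iii)] If $\ell_k$ is not deficient for $Y$, then $x'$ lies on a proper subvariety of size at most $(\ell_k\size(Y))^\kappa$.
\end{enumerate}
Statement (ii) is Proposition \ref{prod}(b), which applies because $\ell_0$ is not deficient for the smooth point $x'$. In (iii), $Y$ cannot be the closed point $x'$, so it has positive dimension. The statement then follows from Proposition \ref{aux}, using Proposition \ref{prod}(a), (\ref{sparse}), (\ref{pairmass}) and the sparseness of $E'$.

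Define
\begin{equation*}
e_0=k_0=1,\qquad e_{j+1}=\kappa(e_j+1),\qquad k_{j+1}=k_j+e_{j+1},\qquad N=k_{g(g+1)+1}.
\end{equation*}
We construct irreducible subvarieties $X'=Y_0\supsetneq Y_1\supsetneq\cdots$ through $x'$ with $\size(Y_j)\leq\ell_{k_j}^{e_j}$. Suppose that $Y_j$ is given, with $j\leq g(g+1)$. If $x'$ is singular on $Y_j$, we obtain $Y_{j+1}$ from (i). Otherwise, by (ii), the product of the primes deficient for $Y_j$ is at most $\ell_{k_j}^{e_{j+1}}$. The primes $\ell_k$ with $k_j<k\leq k_{j+1}$ have a larger product. So one of them is not deficient for $Y_j$, and we obtain $Y_{j+1}$ from (iii).

The dimension has now dropped $g(g+1)+1$ times, while $\dim X'\leq\dim M^2=g(g+1)$. This contradiction proves the theorem.
\end{proof}

\section{Proof of Proposition \ref{aux}}\label{auxsec}

Fix a presentation of $\wt Y$ as in the definition of complexity, and put $r=\dim Y$ and $\nu=\deg\wt Y=\deg_z\Phi$. In this section, a quantity is called \emph{small} if it is at most $(CT)^\kappa$.

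\begin{lem}\label{psi}
There is a non-zero form $\Psi\in\Z[t_0,\dots,t_r]$ of small size with the following properties. Away from $\Psi=0$, the variety $Y$ is contained in $U$ and is \'etale over $\proj^r$. If $q$ divides neither $N_0$ nor the content of $\Psi$, then no component of the reduction of $Y$ modulo $q$ lies in $\mathcal D$.
\end{lem}

\begin{proof}
Let $n_0\neq0$ be the value of the Chow form of $Y$ at $(t_0,\dots,t_r)$. For an integer linear form $y$ of small size, a specialisation of the Chow form gives a monic equation of small size for $n_0y$ over $\Z[t_0,\dots,t_r]$. Choose $y$ so that this equation is separable. From a fixed finite set of equations for $\mathcal D$, choose one, $\psi$, that does not vanish on $Y$. Let $\Psi$ be the product of $n_0$, the discriminant of the equation for $n_0y$, and the norm of $n_0^{\deg\psi}\psi$. The first property is clear.

If $q\nmid n_0$, the reduction of $Y$ is finite over $\proj^r_{\F_q}$, so each of its components surjects onto $\proj^r_{\F_q}$. If $\psi$ vanishes on one of them, then $\Psi\equiv0\pmod q$.
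\end{proof}

Let $\mathcal H\subseteq\proj^r$ be the reduced hypersurface defined by $t_0\Psi\disc_z\Phi$. After a unimodular change of coordinates of small size, we may assume that $(0:\dots:0:1)\notin\mathcal H$. For $u\in\C^{r-1}$, let $C_u\subseteq\wt Y$ be the inverse image of the line given by $t_j=u_jt_0$ for $1\leq j<r$. We call $u$ \emph{good} if this line meets $\mathcal H$ in $\deg\mathcal H$ distinct points. The points that are not good lie on a hypersurface of small degree.

Above a good $u$, the normal variety $\wt Y$ is locally a cyclic cover of $\proj^r$ branched along the smooth divisor $\mathcal H$. It therefore has local coordinates $(\xi,u)$ in which the inverse image of $\mathcal H$ is given by $\xi=0$.

\begin{proof}[Proof of Proposition \ref{aux}]
We write $E$ for $E|_{\wt Y}$, which lies above $\mathcal H$. With $c$ as in (\ref{sparse}), put
\begin{equation*}
k=\nu w,\qquad m=\lceil3k/\epsilon\rceil,\qquad \sigma=2k+cm+1.
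\end{equation*}
Choose sets $S_1,\dots,S_{r-1}$, each consisting of $\sigma$ small integers, such that every point of the grid $S_1\times\dots\times S_{r-1}$ is good. This is possible because the choices to be avoided are zeros of a non-zero polynomial of small degree. (If $r=1$, the grid is a single point.)

\medskip
\noindent\emph{Construction of the auxiliary function.}
Consider the sections
\begin{equation*}
F=\sum_{j=0}^{\nu-1}a_j(t_0,\dots,t_r)z^j
\end{equation*}
of $\mathcal O_{\wt Y}(2k)$, where $a_j$ is a form of degree $2k-wj\geq k$. They make up a space of dimension at least $\nu k^r/r!$. We require that, for every $u$ in the grid, the restriction of $F$ to $C_u$ vanish on the divisor $mE|_{C_u}$. The number of linear conditions is at most
\begin{equation*}
\sigma^{r-1}m\deg E\leq\sigma^{r-1}m\,\delta\nu.
\end{equation*}
This is less than $\nu k^r/r!$ if $\delta$ is small enough in terms of $c$, $\epsilon$ and $\dim X$.

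Each condition is the vanishing of a Puiseux coefficient of $F$, of small index, along a branch of the plane curve $\Phi(1,u,t_r,z)=0$ at a point of small height. By the effective form of Eisenstein's theorem \cite{bb}, the height of the $j$-th Puiseux coefficient of an algebraic function is bounded by a polynomial in $j$ and in the degree and logarithmic height of its equation. So the conditions have small height, and so does the space of solutions. This space is defined over $\Q$. By Siegel's lemma \cite[\S2.9]{bg}, it contains a non-zero $F$ whose $a_j$ are integer forms of small size.

\medskip
\noindent\emph{The section $F$ vanishes on $mE$.}
We work over $\C$. Let $\lambda$ be the minimum of $\ord_ZF/\ord_ZE$ over the components $Z$ of $E$, and let it be attained at $Z_0$. Suppose that $\lambda=j/f<m$, where $j\geq0$ and $f\geq1$ are integers. Dividing $F^f$ by the $j$-th power of the canonical section of $\mathcal O(E)$, we obtain a regular section $F_1$ of $\mathcal O(2kf)(-jE)$ that does not vanish identically on $Z_0$.

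By (A1), the bundles $\mathcal O(E)$ and $\pi^*\mathcal O(D_1)$ agree on $Z_0$. Hence, for every irreducible $Z\subseteq Z_0$ of positive dimension on which $F_1$ is non-zero,
\begin{equation}\label{deg}
\deg\operatorname{div}(F_1|_Z)\leq(2kf+cj)\deg Z<f\sigma\deg Z.
\end{equation}
The map $Z_0\rightarrow\proj^{r-1}$ given by $t_0,\dots,t_{r-1}$ is finite, and it is \'etale above the good points. Near a point of $Z_0$ above a good point, $F_1$ is a unit times $F_0^f$, where $F_0=F/\xi^{\ord_{Z_0}F}$.

We now choose $u_1\in S_1$, $u_2\in S_2,\dots$ and irreducible subvarieties $Z_0\supset Z_1\supset\cdots$, with $Z_l$ a component of $Z_{l-1}\cap\{t_l=u_lt_0\}$ on which $F_1$ is non-zero. To see that this is possible, consider the $\sigma$ hyperplane sections of $Z_{l-1}$ given by the elements of $S_l$. Each of their components surjects onto a linear subspace of $\proj^{r-1}$ that contains a point of the grid. The sections are therefore generically reduced and have no common components. If $F_1$ vanished on all their components, it would do so to order at least $f$, contradicting (\ref{deg}).

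We end at a point $Z_{r-1}$, lying above a point $u$ of the grid, at which $F_0\neq0$. At this point, $F|_{C_u}$ vanishes to order $\lambda\ord_{Z_0}E<m\ord_{Z_0}E$. This contradicts the construction of $F$.

\medskip
\noindent\emph{The value at $\wt x$.}
If $F(\wt x)=0$, then $x$ is a zero of the norm of $F$. This is a non-zero form in $\Z[t_0,\dots,t_r]$ of small size, and it cuts out on $Y$ the subvariety we want.

Suppose that $F(\wt x)\neq0$. Choose homogeneous coordinates for $x$, and let $\|x\|_v$ be their largest absolute value at the place $v$. Since $F$ is integral over $\Z[t_0,\dots,t_r]$, we have $|F(\wt x)|_v\leq\|x\|_v^{2k}$ at the finite places. At the infinite places the same holds up to a factor whose logarithm is small.

Now let $v$ be a place that contributes to $N_E(\wt x)$ and does not divide the content of $\Psi$. Let $s$ be a local equation for $\mathcal D_1$. Consider the normalisation in $\wt Y$ of the closure of $Y$ in $\mathcal X$, and on it the prime divisors through the reduction of $\wt x$ along which $s$ vanishes. They are horizontal by Lemma \ref{psi}, and they belong to $E$ by (A2). By normality, $F/s^m$ is regular at the reduction of $\wt x$, so that
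\begin{equation*}
|F(\wt x)|_v\leq|s(x)|_v^m\,\|x\|_v^{2k}.
\end{equation*}
The primes dividing the content of $\Psi$ make a small contribution to $N_E(\wt x)$. The product formula therefore gives
\begin{equation*}
mN_E(\wt x)\leq2k\,h(x)+(CT)^\kappa.
\end{equation*}
Since $N_E(\wt x)\geq\epsilon h(x)-T$ and $m\epsilon\geq3k$, it follows that $h(x)$ is small. In this case we take the closed point $x$ itself as the subvariety.
\end{proof}

\section{Proof of Proposition \ref{prod}}\label{prodsec}

In this section, $\kappa$ depends only on $g$, while $C$ may depend on $X$ and $\ell_0$.

\begin{proof}[Proof of Proposition \ref{prod}(a)]
Let $\mathcal A$ be the $2g$-th fibre power of the product of the two universal abelian schemes over the level $3$ cover of $M^2$. We fix projective embeddings of $M^2$ and $\mathcal A$ that depend only on $g$. The size of $Y$ in $M^2$ is at most $C\size(Y)$. So a component $W$ of its inverse image in $\mathcal A$ has size at most $(C\size(Y))^\kappa$.

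Put $W_j=\{(P,jP):P\in W\}$. Both $W_{2j}$ and $W_{2j+1}$ are images of $W_j$ under morphisms that depend only on $g$. Hence $\size(W_\ell)\leq\ell^\kappa\size(W)$. Intersecting with the zero section, we see that the components of $\mathcal A[\ell]$ above $Y$ have size at most $T=(C\ell\size(Y))^\kappa$. The same is true of their graphs over $X$.

One of these components dominates the given cover $\wt Y$. Choose linear forms $t_0,\dots,t_r$ of size at most $T$ with no common zero on $Y$, and write $t=(t_1/t_0,\dots,t_r/t_0)$. Elimination gives a generator of the function field of this component that is integral over $\Z[t]$ and has a minimal polynomial of size at most $T^\kappa$.

The coefficients of its minimal polynomial over $\Q(\wt Y)$ generate $\Q(\wt Y)$ over $\Q(t)$. So does a linear combination $z$ of them with integer coefficients at most $T^\kappa$. The function $z$ is integral over $\Z[t]$, and its conjugates are bounded by $(2+|t|)^{T^\kappa}$ for complex $t$. By Cauchy's inequalities, its minimal polynomial has size at most $T^\kappa$. Homogenising, we obtain the presentation.
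\end{proof}

For part (b), we need to recognise irreducible proper subgroups from characteristic polynomials. For $\gamma\in\GSp_{2g}$, let $c_1,\dots,c_g$ be the first $g$ coefficients of its characteristic polynomial after the leading one, and let $\mu$ be its multiplier.

\begin{lem}\label{rel}
There are an integer $B$ and a non-zero weighted homogeneous polynomial $R\in\Z[c_1,\dots,c_g,\mu]$, depending only on $g$, with the following property. Let $\ell>B$, and let $H\subseteq\GSp_{2g}(\F_\ell)$ be absolutely irreducible and not contain $\Sp_{2g}(\F_\ell)$. Then $R$ vanishes on a coset of a normal subgroup of $H$ of index at most $B$.
\end{lem}

\begin{proof}
Let $\mathbf H_1$ be the inverse image in $\GSp_{2g}$ of the group given by Lemma \ref{lp}(a), and put $\mathbf H=H\mathbf H_1^0$. This is a proper closed subgroup of bounded degree, with boundedly many components. It contains the scalars and acts irreducibly, and each of its components meets $H$. It suffices to find an $R$ that vanishes on some component of every such group in large characteristic.

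We first show that each such group $\mathbf H$ in characteristic $0$ has a component on which some non-zero $R$, depending on $\mathbf H$, vanishes. As the components are stable under scalars, $R$ may then be taken weighted homogeneous. Suppose that no non-zero $R$ vanishes on a given component. At its generic point, $c_1,\dots,c_g,\mu$ are algebraically independent over $\Q$, so this point generates a dense subgroup of a maximal torus of $\GSp_{2g}$. This torus lies in $\mathbf H^0$, and so the component is $\mathbf H^0$. If this happened for every component, $\mathbf H$ would be a proper connected reductive subgroup of maximal rank. By the Borel--de Siebenthal classification, such a subgroup is contained in one of type $C_j\times C_{g-j}$ or $A_{g-1}$, and is reducible. This is a contradiction.

Now list the non-zero weighted homogeneous polynomials as $R_1,R_2,\dots$. If the lemma failed, there would be, for each $j$, a group $\mathbf H_{(j)}$ in characteristic greater than $j$ such that $R_1\cdots R_j$ vanishes on none of its components. As the degrees are bounded, an ultraproduct of these groups would contradict the previous paragraph.
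\end{proof}

We will also use the following form of Chebotarev's theorem. It is obtained by inserting (Z) into the explicit formula of Lagarias and Odlyzko \cite[Theorem 7.1]{lo}. Let $L/F$ be a Galois extension of number fields of degree at most $C$, and let $\mathcal C$ be a non-empty union of conjugacy classes, of density $\eta$. Then
\begin{equation}\label{cheb}
\frac{\eta x}{2}\leq\sum_{Nv\leq x,\ \mathrm{Frob}_v\in\mathcal C}\log Nv\leq2x\qquad\text{for }x\geq\bigl(C[L:\Q]+C\log|\disc L|\bigr)^\kappa.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prod}(b)]
We first reduce to the case of a closed point. Suppose that $\dim Y>0$. Take the presentation given by (a) at level $\ell_0$, and a good $u\in\Z^{r-1}$ with small coordinates, in the sense of Section \ref{auxsec}. By Zariski's theorem, the fundamental group of the corresponding line minus $\mathcal H$ surjects onto that of $\proj^r\setminus\mathcal H$. So $\Phi(1,u,t_r,z)$ is irreducible over $\Q$.

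By Schinzel and Zannier \cite{sz}, an irreducible integer polynomial in two variables remains irreducible when $t_r$ is specialised to some positive integer whose logarithm is polynomially bounded in the size. We apply this after translating $t_r$ beyond the real points of $\mathcal H$ on the line. We obtain a smooth closed point $y$ of $Y\cap U$, of size at most $(C\size(Y))^\kappa$, with the same decomposition group as $Y$ at level $\ell_0$. Every prime deficient for $Y$ is deficient for $y$, so it suffices to treat $y$.

Put $Q=C\size(y)$. The point $y$ gives two abelian varieties $A_1$ and $A_2$, with level $3$ structure, over an extension $F$ of $\Q(y)$ of bounded degree. Call a place \emph{bad} if it divides $N_0$ or if $y$ meets $\mathcal D$ there. Outside the bad places, $F/\Q(y)$ is unramified and the $A_j$ have good reduction. The following quantities are at most $Q^\kappa$: the degree of $F$, the logarithm of its discriminant, the Faltings heights of the $A_j$, and the sum of $\log Nv$ over the bad places.

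Since $\ell_0$ is large, the image of $G_F$ at level $\ell_0$ contains $P_{\ell_0}$. In particular, $\End_F(A_j)=\Z$. We may discard the primes below any fixed bound. By Goursat's lemma, each remaining deficient prime $\ell$ is of one of three kinds, where $A$ stands for one of $A_1$ and $A_2$.

\medskip
\noindent\emph{First kind: $A[\ell]$ is not absolutely irreducible.}
By Gaudron and R\'emond \cite[Th\'eor\`eme 1.4]{gr}, every abelian variety that is $F$-isogenous to $A$, or to $A^2$, has an isogeny to it of degree at most $Q^\kappa$.

Let $n$ be a product of distinct primes for which $A[\ell]$ has a proper non-zero submodule, and let $A'$ be the quotient of $A$ by the sum of these submodules. A composite $A\rightarrow A'\rightarrow A$ is multiplication by a multiple of $n$. So the second isogeny has degree at least $n$, and $n\leq Q^\kappa$.

For the other primes of this kind, $A[\ell]$ has a non-scalar endomorphism commuting with $G_F$. Let $n$ be a product of distinct such primes, and let $A'$ be the quotient of $A^2$ by the sum of the graphs of these endomorphisms. A composite $A^2\rightarrow A'\rightarrow A^2$ is an integer matrix that kills the graphs, so it is divisible by $n$. Once again, $n\leq Q^\kappa$.

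\medskip
\noindent\emph{Second kind: $A[\ell]$ is absolutely irreducible and $\ell$ is exceptional for $A$.}
For a place $v$ that is not bad, let $R_v\in\Z$ be the value of $R$ at the Frobenius of $A$ at $v$. Then $|R_v|\leq(2Nv)^\kappa$. Let $\mathcal V_\ell$ be the set of such $v$ for which $R_v$ is divisible by $\ell$ but not by $\ell_0$.

Lemma \ref{rel} gives a Galois extension $F_\ell\subseteq F(A[\ell])$ of $F$, of degree at most $B$, and a class in its Galois group that forces $\ell\mid R_v$. As $\ell_0>B$, the mod $\ell_0$ image of $G_{F_\ell}$ still contains $\Sp_{2g}(\F_{\ell_0})$. By homogeneity, $R$ does not vanish identically on any fibre of $\mu$. So, for large $\ell_0$, it is non-zero on at least half of each coset of $\Sp_{2g}(\F_{\ell_0})$.

Therefore, apart from the bad places and those above $\ell\ell_0$, the set $\mathcal V_\ell$ contains a Chebotarev set of density at least $1/2B$ for $L=F_\ell(A[\ell_0])$. The extension $L/F$ has degree at most $C$ and is unramified at the other places. Hence $\log|\disc L|\leq(Q\log\ell)^\kappa$, by \cite[\S1]{ser2}. By (\ref{cheb}),
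\begin{equation}\label{many}
\sum_{v\in\mathcal V_\ell,\ Nv\leq x}\log Nv\geq\frac{x}{8B}\qquad\text{for }x\geq(Q\log\ell)^\kappa.
\end{equation}
In particular, $\ell$ divides a non-zero integer of absolute value at most $(Q\log\ell)^\kappa$, which gives $\ell\leq Q^\kappa$. We may thus use a single $x\leq Q^\kappa$ in (\ref{many}) for all the primes of this kind. Multiplying by $\log\ell$ and summing, we find
\begin{equation*}
\frac{x}{8B}\sum_\ell\log\ell\leq\sum_{Nv\leq x,\ R_v\neq0}\log Nv\cdot\log|R_v|\leq2\kappa x\log(2x).
\end{equation*}
So the product of these primes is at most $Q^\kappa$.

\medskip
\noindent\emph{Third kind: $P_\ell=T_\ell^2$, and the projective representations of $G_F$ on $A_1[\ell]$ and $A_2[\ell]$ are conjugate.}
The two representations have the same multiplier. So the traces of Frobenius satisfy $a_{1,v}^2\equiv a_{2,v}^2\pmod\ell$ at every $v\nmid\ell$ that is not bad. On the other hand, the image at level $\ell_0$ contains $T_{\ell_0}^2$, and the function $\tr^2/\mu$ is not constant on $T_{\ell_0}$. By (\ref{cheb}), there is a place $v$, not bad, with $Nv\leq Q^\kappa$ and $a_{1,v}^2\neq a_{2,v}^2$. All the primes of this kind divide the non-zero integer $Nv\,(a_{1,v}^2-a_{2,v}^2)$, whose absolute value is at most $Q^\kappa$. This concludes the proof.
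\end{proof}

\end{document}
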